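\documentclass[aps,onecolumn,groupedaddress]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\allowdisplaybreaks
\newcommand{\be}{\begin{equation}} \newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Characterizing Removable Balanced Loss and Gain in the Vector Non-linear
Schr\"odinger Equation via Accelerating Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $N$-component Non-linear Schr\"odinger Equation (NLSE) in which a matrix $A$ describes
balanced loss-gain (BLG) and linear coupling (LC), and a positive-definite matrix $M$ describes a
focusing cubic interaction. It is known that BLG and LC can be transformed away if $A$ is
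$M$-pseudo-hermitian. We prove that this condition is also necessary, among all transformations that
preserve boundedness in the energy space $H^1$, including nonlinear and non-local ones. Whenever it
fails, a generic solution satisfies $\limsup_{t\to\infty}t^{-\gamma}\|\Psi(t)\|_{H^1}=\infty$ for every
$\gamma<1/6$, even if the power of every solution is bounded. In that regime the growth comes from
solitons that are accelerated to arbitrarily large velocity by arbitrarily weak radiation. The
two-component case disproves a conjecture of Pelinovsky, Zezyulin and Konotop on the
${\cal PT}$-symmetric Manakov system.
\end{abstract}
\maketitle

The NLSE is a basic model of wave propagation in optics, Bose-Einstein condensates, plasmas and water
waves\cite{sulem,bec}. In $1+1$ dimensions the cubic equation and its vector form, the Manakov
system\cite{mana}, are integrable, and their conservation laws keep the power and the kinetic energy of
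every solution bounded. The development of ${\cal PT}$-symmetric theory\cite{cmb} has drawn attention to
vector NLSE in which some components are amplified and others are damped at a matching
rate\cite{rev}. These open systems can behave much like conservative ones. Below the threshold of
${\cal PT}$-symmetry breaking their linear modes have real frequencies, and they support continuous
families of solitons\cite{dm,bludov}.

This article asks when an NLSE with BLG is in fact a conservative system written in other variables.
Ghosh\cite{pkg} showed that a non-unitary matrix $U(t)$ removes BLG and LC, and that it leaves the
nonlinear term unchanged precisely when the loss-gain matrix is pseudo-hermitian with respect to the
matrix of nonlinear couplings. The model is then exactly solvable. The method was later extended to
time-dependent BLG, modulated nonlinearity and external potentials\cite{sg}. These works do not decide
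whether some other transformation succeeds when pseudo-hermiticity fails, and there has been reason to
think that one might. The ${\cal PT}$-symmetric Manakov system violates the condition, yet in the
unbroken phase its power is periodic in time\cite{dias,pzk} and its spatially uniform reduction is
linearizable\cite{pzk}. Pelinovsky, Zezyulin and Konotop\cite{pzk} conjectured from simulations that
all its solutions are bounded in $H^1$ (see also Ref.~\cite{rev}). The known estimates exclude
blow-up in finite time but leave the conjecture open\cite{pzk,destyl}.

We settle both questions for focusing nonlinearity and any number of components. Either the
pseudo-hermiticity condition holds and all solutions are bounded, or it fails and generic solutions are
unbounded, with a power-law lower bound along a sequence of times. The sufficient condition of
Ref.~\cite{pkg} is therefore necessary, whatever the form of the transformation. The proof rests on a
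two-component system, for which we construct solutions of finite energy that contain a uniformly
accelerating soliton. We also show that an arbitrarily small detuning destroys the boundedness of the
focusing non-autonomous solvable models of Ref.~\cite{pkg}.

We write the equation for the $N$-component field $\Psi(x,t)$, $x\in\mathbb{R}$, as
\be
i\Psi_t=-\Psi_{xx}+A\Psi-\left(\Psi^{\dagger}M\Psi\right)\Psi ,
\label{nlse}
\ee
where $A$ and $M$ are constant $N\times N$ matrices and $M$ is hermitian. The nonlinear strength
$\delta$ of Ref.~\cite{pkg} has been absorbed in $M$, so the focusing case is $M>0$. The hermitian and
anti-hermitian parts of $A$ give the LC and the loss-gain, respectively, and the balance condition is
$\im\Tr A=0$. The matrix $A$ is $M$-pseudo-hermitian if
\be
A^{\dagger}M=MA .
\label{ph}
\ee
We denote the $L^2$ norm in $x$ by $\|\cdot\|$ and the supremum norm by $\|\cdot\|_\infty$, and put
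$\|\Psi\|_{H^1}^2=\|\Psi\|^2+\|\Psi_x\|^2$. This is the sum of the total power and the kinetic energy.
A property is called generic if it holds for all initial data in a countable intersection of open dense
subsets of $H^1$. Such a set is dense by Baire's theorem.

The transformation of Ref.~\cite{pkg} is $\Psi=U(t)\Phi$ with $U(t)=e^{-iAt}$. It gives
\be
i\Phi_t=-\Phi_{xx}-\left(\Phi^{\dagger}G\Phi\right)\Phi,\qquad G(t)=U^{\dagger}MU .
\label{phi}
\ee
All components of $\Phi$ feel the same real potential, so the matrix $\rho=\int\Phi\Phi^{\dagger}dx$ is
conserved and
\be
\|\Psi(t)\|^2=\Tr\left[U(t)\rho\,U^{\dagger}(t)\right].
\label{power}
\ee
The standard Cauchy theory\cite{tsu,caz} uses only the conservation of $\|\Phi\|$ and the Strichartz
inequality
\be
\|e^{it\partial_x^2}f\|_{L^4_tL^\infty_x}\le C\|f\| ,
\label{str}
\ee
and so applies to Eq.~(\ref{phi}). It bounds $\int_I\|\Phi\|_\infty^4dt$ on each unit interval $I$ in
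terms of $\|\Phi\|$ and $\sup_I|G|$. It also gives a unique global solution for each datum in $H^1$. On
finite time intervals this solution depends continuously on the datum, and its $H^1$ norm is bounded in
terms of the initial one.

Our main result is the following dichotomy. {\em Let $M>0$ and $\im\Tr A=0$. If $A$ is
$M$-pseudo-hermitian, every solution of Eq.~(\ref{nlse}) is bounded in $H^1$. If it is not, a generic
solution satisfies}
\be
\limsup_{t\to\infty}\ t^{-\gamma}\,\|\Psi(t)\|_{H^1}=\infty\qquad\text{for every }\gamma<\tfrac16 .
\label{growth}
\ee
The first half follows from Ref.~\cite{pkg}. Under Eq.~(\ref{ph}) we have $G=M$, the matrix $U(t)$ is
bounded, and $M^{1/2}\Phi$ solves the Manakov system. Conservation of power and energy, together with
$\|f\|_\infty^2\le\|f\|\|f_x\|$, then bounds the $H^1$ norm. The second half is new.

The dichotomy determines when BLG is removable. Let ${\cal T}_t$, $t\ge0$, be any family of maps
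between $H^1$ spaces such that $\|{\cal T}_t\Phi\|_{H^1}$ is bounded, uniformly in $t$, on each bounded
set of $\Phi$. The maps need not be linear, local, continuous or invertible. If $\Phi(t)$ solves a
Manakov system with any number of components, then ${\cal T}_t\Phi(t)$ is bounded. Without
Eq.~(\ref{ph}), however, unbounded solutions start in every open set. {\em Hence, for $M>0$, the
solutions of Eq.~(\ref{nlse}) that start in a non-empty open subset of $H^1$ can all be obtained from a
Manakov system in this way if and only if $A$ is $M$-pseudo-hermitian.} For the same reason, without
Eq.~(\ref{ph}) no set of conservation laws can control the $H^1$ norm, even for small data.

The essential case is the unbroken phase, in which $A$ is diagonalizable with real spectrum and the power
(\ref{power}) is bounded. It is covered by a second result, which does not require a definite $M$.
{\em Suppose that $A$ has eigenvectors $v_1,v_2$ with real eigenvalues $e_1,e_2$ such that}
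\be
e_1>e_2,\qquad v_1^{\dagger}Mv_1>0,\qquad v_1^{\dagger}Mv_2\neq0 .
\label{pair}
\ee
{\em Then a generic solution of Eq.~(\ref{nlse}) satisfies Eq.~(\ref{growth}) with $\|\Psi_x(t)\|$ in
place of $\|\Psi(t)\|_{H^1}$.}

Several ingredients of the proof come from earlier work. The accelerated frame for the NLSE is due to
Chen and Liu\cite{chen}, and accelerating Airy waves to Berry and Balazs\cite{berry}. Accelerating
nonlinear waves are known with infinite power\cite{kaminer}, with the Raman effect\cite{gorbach}, and
with dispersion of opposite signs in two components\cite{malomed}. The solutions below have finite
energy and need neither of the last two effects. Our truncation of the Airy tail adapts the splitting
into positive and negative frequencies that Kenig, Ponce and Vega\cite{kpv} used for unique
continuation. The passage from growth in finite time to unbounded orbits follows the strategy of
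Hani\cite{hani} and of G\'erard and Grellier\cite{gg}, who treated higher Sobolev norms of Hamiltonian
equations. The only result on soliton dynamics that we assume is Weinstein's linear
estimate\cite{wein}, which is stated where it is used.

We begin with the two-component system spanned by the eigenvectors in Eq.~(\ref{pair}). Normalize them
so that $v_1^{\dagger}Mv_1=1$ and $s:=v_1^{\dagger}Mv_2>0$, and let $b=v_2^{\dagger}Mv_2$. For any
$\kappa>0$ with $\kappa^2<e_1-e_2$, the substitution
\be
\Psi=\kappa\,e^{i(\kappa^2-e_1)t}\left[Z_1(\kappa x,\kappa^2t)\,v_1+Z_2(\kappa x,\kappa^2t)\,v_2\right],
\qquad k=\sqrt{\frac{e_1-e_2}{\kappa^2}-1},
\label{embed}
\ee
reduces Eq.~(\ref{nlse}) exactly to
\be
iZ_t+Z_{xx}+\Lambda Z+{\cal N}(Z)=0,\qquad \Lambda={\rm diag}(-1,k^2),
\label{two}
\ee
where
\[
{\cal N}(Z)=V(Z)Z,\qquad V(Z)=|Z_1|^2+2s\re(Z_1^*Z_2)+b|Z_2|^2 .
\]
This system has the soliton $Z=(Q,0)$ with $Q=\sqrt2\sech x$. The coupling is non-reciprocal: a weak
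wave in $Z_2$ exerts a force on the soliton that is linear in its amplitude, while the soliton is not a
source for $Z_2$. We shall make this force act in the same direction for a long time.

For a function $f(y)$ and a constant $a>0$, we denote its accelerated version by
\be
\tilde f(x,t)=e^{i\left(atx-\frac23a^2t^3\right)}f(x-at^2).
\label{acc}
\ee
Direct differentiation shows that $(i\partial_t+\partial_x^2)\tilde f$ is the accelerated version of
$f''-ayf$. Fix $0<\eta<1/5$ and, for integers $n\to\infty$, set
\be
a=\frac{2k^3}{3\left(2\pi n+\frac{3\pi}{4}\right)},\qquad T=a^{-1-\eta}.
\label{an}
\ee
{\em We claim that for each large $n$, Eq.~(\ref{two}) has a solution $Z$ such that, as $n\to\infty$,}
\be
\|Z(0)-(Q,0)\|_{H^1}\to0,\qquad \sup_{0\le t\le T}\|Z(t)-(\tilde Q(t),0)\|\to0 .
\label{claim}
\ee
The final velocity $2aT=2a^{-\eta}$ diverges, although the initial perturbation tends to zero. The proof
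has three steps. We find a stationary profile in the accelerated frame, we repair the error caused by
truncating its tail, and we show that an exact solution follows the result. We use the abbreviations
\be
K=T^{1/4},\qquad L=K^2/a,\qquad\text{for which}\quad aK^3=a^{(1-3\eta)/4}\to0 .
\label{scales}
\ee
In particular, $aT\le K$ and $aT^2=(aK^3)^2L\le L/2$ for large $n$. Constants, including those implied
by $\lesssim$, may depend on $k,s,b,\eta$ but not on $n$.

The first step is to construct real functions $u,w$ for which the residuals
\be
R_1=u''-(1+ay-V)u,\qquad R_2=w''+(k^2-ay+V)w,\qquad V=V(u,w),
\label{res}
\ee
are exponentially small near the soliton. We put $u=Q+r$ and $w=\chi h$. Here $\chi(y)=\chi_0(y/L)$,
where $\chi_0$ is a fixed smooth function that vanishes on $(-\infty,-2]$ and equals one on
$[-1,\infty)$. Define
\[
\zeta=a^{-2/3}(ay-k^2),\qquad p(y)=\left(a^{2/3}+|k^2-ay|\right)^{1/2},\qquad
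E(y)=e^{-\frac23\max(\zeta,0)^{3/2}},
\]
and, with $\zeta_1=\zeta(y_1)$,
\[
h_0(y)=\sqrt{\pi k}\,a^{-1/6}\Ai(\zeta),\qquad
{\cal G}(y,y_1)=\pi a^{-1/3}\left[\Ai(\zeta)\Bi(\zeta_1)-\Bi(\zeta)\Ai(\zeta_1)\right].
\]
The asymptotic expansions of the Airy functions\cite{olver} give, for $j=0,1$ and $y_1\ge y$,
\be
|\partial_y^jh_0|\lesssim p^{\,j-1/2}E,\qquad
|\partial_y^j{\cal G}(y,y_1)|\lesssim\frac{p(y)^{j-1/2}E(y)}{p(y_1)^{1/2}E(y_1)} .
\label{airy}
\ee
They also show that $h_0\to\sin ky$ and ${\cal G}\to k^{-1}\sin k(y_1-y)$ locally uniformly. The
sequence in Eq.~(\ref{an}) was chosen to fix the phase in the first of these limits.

Suppose that a continuous function $r$ and a number $\epsilon$ are given, with
\be
|r(y)|\le C_0\,a\,e^{-|y|/2},\qquad |\epsilon|\le\frac{2a}{s|J|},
\label{set}
\ee
where the constants $C_0$ and $J\ne0$ are fixed below. We determine $h$ from
\be
h(y)=\epsilon h_0(y)-\int_y^\infty{\cal G}(y,y_1)\,[V(u,\chi h)\,h](y_1)\,dy_1 ,
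\label{volt}
\ee
which implies $h''+(k^2-ay+V)h=0$. By Eq.~(\ref{airy}), the function $\omega=p^{1/2}h/E$ obeys a Volterra
equation with a source of size $O(a)$, a bounded kernel, and the integrand $V\omega/p$. On a set
$|\omega|\le C'a$, the Lipschitz constant of this integrand is at most a fixed multiple of
$u^2/p+(C'a)^2\chi^2E^2/p^2$. We have $p\gtrsim1$ for $y\le k^2/(2a)$ and $p\ge a^{1/3}$ everywhere.
Thus $1/p\lesssim e^{|y|/4}$, and
\be
\int\frac{u^2}{p}\,dy\lesssim1,\qquad a^2\int\frac{\chi^2E^2}{p^2}\,dy\lesssim a\log\frac1a\to0 .
\label{ints}
\ee
Picard iteration therefore converges for a suitable $C'$, independent of $C_0$, and all large $n$. The
solution depends continuously on $(r,\epsilon)$ and satisfies
\be
|h|\lesssim a\,p^{-1/2}E,\qquad |h'|\lesssim a\,p^{1/2}E .
\label{hb}
\ee

We next identify $h$ near the soliton. Equations (\ref{set}), (\ref{ints}) and (\ref{hb}) imply
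$\int|V-Q^2|p^{-1}dy\to0$. Along any subsequence on which $\epsilon/a$ and $h/a$ converge, dominated
convergence allows us to pass to the limit in Eq.~(\ref{volt}). The limiting equation is linear and has
a unique solution. Hence $h=\epsilon f+o(a)$ on compact sets, uniformly over the set (\ref{set}), where
\[
f(y)=\im\left[e^{iky}\,\frac{k+i\tanh y}{k+i}\right]
\]
is the solution of $f''+(k^2+Q^2)f=0$ that approaches $\sin ky$ as $y\to+\infty$. The force on the
soliton is governed by $J=\int Q^2Q'f\,dy$. Only the odd part $k(k\sin ky+\tanh y\cos ky)/(1+k^2)$ of $f$
contributes to it. The integrals $I_j=\int\sech^jy\,\cos ky\,dy$ satisfy $I_1=\pi\sech(\pi k/2)$,
$I_3=(1+k^2)I_1/2$ and $I_5=(9+k^2)I_3/12$, so that
\be
J=-\frac{2\sqrt2\,k}{1+k^2}\left(\frac{k^2}{3}I_3+I_3-I_5\right)
=-\frac{\pi k(1+k^2)}{2\sqrt2}\,\sech\frac{\pi k}{2}.
\label{J}
\ee
This is non-zero for every $k>0$.

It remains to determine $r$ and $\epsilon$. Let $\ell(y)=ay$ for $|y|\le c_0/a$ and $\ell(y)=0$
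otherwise, where $c_0$ is a small constant. We solve $u''-(1+\ell-V)u=0$, which reads
\be
-r''+(1-3Q^2)r=g,\qquad g=3Qr^2+r^3+2su^2w+buw^2-\ell u .
\label{req}
\ee
The homogeneous equation has the solution $Q'$ and a second solution $P$ with $Q'P'-Q''P=1$ and
$|P|+|P'|\lesssim e^{|y|}$. Let $g_\perp$ be the part of $g$ orthogonal to $Q'$ in $L^2$, and consider
the map $(r,\epsilon)\mapsto(\hat r,\hat\epsilon)$ given by
\be
\hat r(y)=Q'(y)\int_0^yPg_\perp\,dy_1+P(y)\int_y^\infty Q'g_\perp\,dy_1,\qquad
\hat\epsilon=\epsilon-\frac{1}{2sJ}\int gQ'\,dy .
\label{map}
\ee
The function $\hat r$ solves Eq.~(\ref{req}) with right-hand side $g_\perp$. By orthogonality,
$\int_y^\infty$ may be replaced by $-\int_{-\infty}^y$ for $y<0$, and therefore
$\sup e^{|y|/2}(|\hat r|+|\hat r'|)\le C_2\sup e^{|y|/2}|g|$ with an absolute constant $C_2$. Using
Eq.~(\ref{hb}), the bound $|\ell|\le\min(c_0,a|y|)$ and the identity $-\int yQQ'dy=2$, we find
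\[
e^{|y|/2}|g|\le\left[C_1+c_0C_0+o(1)\right]a,\qquad \int gQ'\,dy=2sJ\epsilon+2a+o(a),
\]
where $C_1$ is independent of $c_0$ and $C_0$. In particular, $\hat\epsilon=-a/(sJ)+o(a)$.

Choose $c_0=1/(2C_2)$ and $C_0=4C_1C_2$. For large $n$ the map (\ref{map}) sends the closed convex set
(\ref{set}) into itself. It is continuous in the supremum norm by dominated convergence. Its image is
relatively compact, because $\hat r$ and $\hat r'$ decay uniformly. Schauder's theorem provides a fixed
point. There $g=g_\perp$, so Eq.~(\ref{req}) holds. The resulting profile has $u,w\in H^2$, and
Eqs.~(\ref{hb}) and (\ref{map}) give
\be
|u-Q|+|u'-Q'|\lesssim ae^{-|y|/2},\qquad \|w\|_\infty\lesssim a^{5/6},\qquad
\|w\|_{H^1}^2\lesssim a^2\int_{-2L}^\infty(p+p^{-1})E^2dy\lesssim aK^3 .
\label{prof}
\ee
Its residuals are $R_1=(\ell-ay)u$ and $R_2=2\chi'h'+\chi''h$. The second is supported in $[-2L,-L]$,
where $p$ is comparable to $K$ and $|h''|\lesssim K^2|h|$. Thus
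\be
\|R_1\|\lesssim e^{-c_0/(3a)},\qquad
T\left(\|R_2\|+K^{-1}\|R_2'\|\right)\lesssim Ta\sqrt{K/L}=a^{3/2}K^{7/2}=:\mu .
\label{resb}
\ee
We note for later use that $K\mu=(aK^3)^{3/2}\to0$ and $K\mu^2=a^{1-2\eta}\le a^{3/5}$.

The second step removes $R_2$, which is only algebraically small, by a correction that stays away from
the soliton. The idea is to propagate the left-moving part of the error forward in time and the
right-moving part backward in time. Both parts then remain to the left of their source. Let
$S(t)=e^{it(\partial_x^2+k^2)}$, let $m$ be the Fourier multiplier with symbol
$m(\xi)=(1+e^{K^2\xi})^{-1}$, and define
\be
({\cal K}F)(t)=-i\int_0^tS(t-t_1)\,mF(t_1)\,dt_1+i\int_t^TS(t-t_1)\,(1-m)F(t_1)\,dt_1 .
\label{K}
\ee
Then $(i\partial_t+\partial_x^2+k^2){\cal K}F=F$ on $[0,T]$. Put $\lambda=1/(2K^2)$. For real $\xi$ and
$0\le\lambda_1\le\lambda$ we have $K^2\lambda_1<\pi/2$, and so
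\[
|m(\xi+i\lambda_1)|\le\min(1,e^{-K^2\xi}),\qquad |1-m(\xi+i\lambda_1)|\le\min(1,e^{K^2\xi}),\qquad
|e^{-it(\xi+i\lambda_1)^2}|=e^{2\lambda_1t\xi}.
\]
Since $2\lambda T=K^2$, the symbols of $S(t)m$ and $S(-t)(1-m)$ are analytic and bounded by one in this
strip for $0\le t\le T$. Conjugation by $e^{\lambda x}$ shifts the argument of a symbol by $i\lambda$.
By the Paley-Wiener theorem, these operators increase neither $\|F\|$ nor $\|e^{\lambda x}F\|$. We
introduce the norms
\[
[F]=\|F\|+K^{-1}\|F_x\|+e^{1/(4a)}\|e^{\lambda x}F\|,\qquad
\|d\|_*=\sup_{0\le t\le T}\,[d(t)]+\Big(\int_0^T\|d\|_\infty^4\,dt\Big)^{1/4}.
\]
Together with Eq.~(\ref{str}) and Minkowski's inequality, the bounds on the symbols give
\be
\|{\cal K}F\|_*\lesssim\int_0^T[F(t)]\,dt .
\label{Kb}
\ee

The correction $d$ is defined by the equation
\be
d=-{\cal K}\left(\tilde R_2+bW(d)\right),\qquad
W(d)=|\tilde w+d|^2(\tilde w+d)-|\tilde w|^2\tilde w .
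\label{deq}
\ee
The function $\tilde R_2$ is supported in $x\le-L/2$, where $e^{\lambda x}\le e^{-1/(4a)}$. Since
$aT\le K$, Eq.~(\ref{resb}) gives $\int_0^T[\tilde R_2]\,dt\lesssim\mu$, and Eq.~(\ref{hb}) gives
$\|\tilde w_x\|_\infty\lesssim Ka^{5/6}$. The product rule then yields
$[W(d)]\lesssim(a^{5/3}+\|d\|_\infty^2)[d]$. On a ball $\|d\|_*\le C\mu$ we have
\[
\int_0^T\left(a^{5/3}+\|d\|_\infty^2\right)dt\lesssim a^{2/3-\eta}+(K\mu)^2\to0 .
\]
For a suitable $C$, the right-hand side of Eq.~(\ref{deq}) therefore maps this ball into itself. The
same integral shows that it is a contraction in the metric $\sup_t\|d_1-d_2\|$, in which the ball is
complete. We obtain a solution with
\be
\|d\|_{H^1}\lesssim K\mu\to0,\qquad \|d\|_\infty^2\lesssim K\mu^2\le a^{3/5},\qquad
\|\tilde u\,d\|+\|\tilde u\,d\|_\infty^2\lesssim e^{-1/(4a)}
\label{db}
\ee
for $0\le t\le T$. The last bound uses $|\tilde u|\lesssim e^{-|x-at^2|/2}\le e^{\lambda x}$ and
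$\|(\tilde ud)_x\|\lesssim K\mu$.

Now set $Y=(\tilde u,\tilde w+d)$. When $Y$ is substituted in Eq.~(\ref{two}), Eq.~(\ref{deq}) cancels
$\tilde R_2$ and all terms in $d$ that do not contain $\tilde u$. What remains is bounded pointwise by a
multiple of $|\tilde R_1|+|\tilde ud|$. Hence, for some $c>0$,
\be
\|iY_t+Y_{xx}+\Lambda Y+{\cal N}(Y)\|\le e^{-c/a},\qquad 0\le t\le T .
\label{app}
\ee
By Eqs.~(\ref{prof}) and (\ref{db}), $Y$ has both properties in Eq.~(\ref{claim}).

The third step compares $Y$ with the exact solution $Z$ that has the same initial value. It relies on
the absence of exponential instability of the soliton. The linearization of Eq.~(\ref{two}) at $(Q,0)$
is
\be
i\partial_tz_1+\partial_x^2z_1-z_1+Q^2z_1+2Q^2\re z_1=-2sQ^2\re z_2,\qquad
i\partial_tz_2+\partial_x^2z_2+(k^2+Q^2)z_2=0 .
\label{lin}
\ee
For $z_2=0$ this is the linearized scalar NLSE. Weinstein\cite{wein} proved that for this equation
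$H^1$ splits into two invariant subspaces: a four-dimensional generalized null space, on which solutions
grow at most linearly, and a complement, on which the flow is uniformly bounded. The flow thus has norm
at most $C(1+|t|)$ on $H^1$. It preserves the symplectic form $\im\int f_1^*f_2\,dx$, so the same bound
holds on $H^{-1}$ by duality and on $L^2$ by interpolation. The second equation in (\ref{lin}) conserves
$\|z_2\|$. By Duhamel's formula, the flow of the full system (\ref{lin}) has norm at most $C(1+|t|)^2$
on $L^2$.

Let $z=Z-Y$, and work on the largest interval $[0,t_*]\subset[0,T]$ on which $\|z\|\le a$. On a
subinterval $I$ of length at most one, both $Z$ and $Y$ are bounded in $L^4(I;L^\infty)$, because $\|Z\|$
is conserved and $Y$ is bounded. Since $|{\cal N}(Z)-{\cal N}(Y)|\lesssim(|Z|^2+|Y|^2)|z|$,
Eqs.~(\ref{str}) and (\ref{app}) imply
\be
\int_I\left(\|z\|_\infty+\|z\|_\infty^2\right)dt\lesssim a .
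\label{zinf}
\ee
We divide $[0,t_*]$ into windows of length $\tau=c_1a^{-1/5}$ with $c_1\le1$, the last of which may be
shorter. On the window that begins at $t_0$ we apply the Galilean transformation
\[
Z(x,t)\mapsto e^{-i\left(at_0x+a^2t_0^2t+\frac13a^2t_0^3\right)}Z(x+at_0^2+2at_0t,\ t_0+t)
\]
to all fields. It is a symmetry of Eq.~(\ref{two}), it preserves the $L^2$ and supremum norms, and it
leaves every function of the form (\ref{acc}) unchanged. We may therefore take $0\le t\le\tau$, and then
$|\tilde u-Q|\lesssim a\tau^2\le a^{3/5}$. Denoting the real-linear derivative of ${\cal N}$ by
${\cal N}'$, we obtain from Eqs.~(\ref{prof}) and (\ref{db})
\begin{align*}
|{\cal N}(Y+z)-{\cal N}(Y)-{\cal N}'(Q,0)z|
&\lesssim\left(|\tilde u-Q|+|\tilde uY_2|+|Y_2|^2+|z|+|z|^2\right)|z|\\
&\lesssim\left(a^{3/5}+|z|+|z|^2\right)|z| .
\end{align*}
Let $\Delta$ be the supremum of $\|z\|$ on the window. Duhamel's formula for the system (\ref{lin}),
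with Eqs.~(\ref{app}) and (\ref{zinf}), gives
\be
\Delta\le C\tau^2\|z(t_0)\|+C\tau^3\left(a^{3/5}\Delta+e^{-c/a}\right),
\label{window}
\ee
where $C$ is independent of $c_1$. We fix $c_1$ so that $Cc_1^3\le1/2$. Then
$\Delta\le a^{-1}(\|z(t_0)\|+e^{-c/a})$ for large $n$. Since $z(0)=0$, we have
$\|z\|\le j\,a^{-j}e^{-c/a}$ on the first $j$ windows. The number of windows is $O(a^{-4/5-\eta})$, so
the condition $\eta<1/5$ ensures that $j\log(1/a)=o(1/a)$. It follows that $\|z\|\le e^{-c/(2a)}<a$ on
$[0,t_*]$, and continuity forces $t_*=T$. This proves Eq.~(\ref{claim}).

The Fourier transform of $\tilde Q(T)$ has the modulus of that of $Q$, shifted by $aT\to\infty$, and
$\|Q\|=2$. Equation (\ref{claim}) and Plancherel's theorem therefore imply, for large $n$,
\be
\|\partial_xZ_1(T)\|\ge aT=T^{\eta/(1+\eta)} .
\label{rate}
\ee
The exponent approaches $1/6$ as $\eta\to1/5$.

We now return to the $N$-component equation and prove the second result. For each integer $j\ge7$, let
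${\cal O}_j$ be the set of data in $H^1$ whose solution satisfies $\|\Psi_x(t)\|>j\,t^{1/6-1/j}$ at some
time $t>j$. This set is open by continuous dependence. It contains data of arbitrarily small norm. To
see this, first choose $\kappa$ in Eq.~(\ref{embed}) small, so that the soliton has a small $H^1$ norm,
of order $\sqrt\kappa$. This is allowed because $J\ne0$ for every $k$. Then choose $\eta$ with
$\eta/(1+\eta)>1/6-1/j$, and finally take $n$ large in Eqs.~(\ref{claim}) and (\ref{rate}).

To show that ${\cal O}_j$ is dense, let $\Psi$ be one of these solutions with small initial norm, let $t$
be the corresponding time, and let $\Theta\in H^1$ be arbitrary. Denote by $\Psi^X$ the solution with
datum $\Psi(x,0)+\Theta(x+X)$. As $X\to\infty$, these data converge weakly to $\Psi(0)$. On $[0,t]$ the
solutions $\Psi^X$ are bounded in $H^1$ and their time derivatives are bounded in $H^{-1}$. Along
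subsequences they thus converge locally uniformly to an $H^1$-bounded solution with datum $\Psi(0)$.
Gronwall's inequality in $L^2$ identifies this limit with $\Psi$. Hence $\Psi^X(t)$ converges weakly to
$\Psi(t)$ in $H^1$, and $\liminf\|\Psi^X_x(t)\|\ge\|\Psi_x(t)\|$. By translation invariance,
$\Theta(x)+\Psi(x-X,0)$ belongs to ${\cal O}_j$ for large $X$, and it is as close to $\Theta$ as we
wish. Every datum in $\bigcap_j{\cal O}_j$ has the stated growth, which proves the second result.

The main result follows by considering the spectrum of $A$. Let $M>0$ and suppose that Eq.~(\ref{ph})
fails. If $A$ has a basis of eigenvectors $v_i$ with real eigenvalues $e_i$, then
\be
v_i^{\dagger}\left(MA-A^{\dagger}M\right)v_j=(e_j-e_i)\,v_i^{\dagger}Mv_j
\ee
is non-zero for some pair $i,j$. After relabelling, this pair satisfies Eq.~(\ref{pair}), and the second
result applies. Otherwise $A$ has a non-real eigenvalue, or it has real spectrum and a non-trivial Jordan
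block. In the former case the balance condition provides an eigenvalue with positive imaginary part. In
both cases the norm of $U(t)$ grows at least linearly. The matrix $\rho$ is positive-definite for data
with linearly independent components, and these form an open dense set. For such data
Eq.~(\ref{power}) shows that $\|\Psi(t)\|$ grows at least linearly. This completes the proof of
Eq.~(\ref{growth}).

As an example, consider the two-component models of Ref.~\cite{pkg},
\be
A=\beta_1\sigma_1+\beta_2\sigma_2+i\Gamma\sigma_3,\qquad M=\sum_{j=0}^3\alpha_j\sigma_j>0,\qquad
0<\Gamma^2<\beta_1^2+\beta_2^2 ,
\label{ex}
\ee
where $\sigma_0$ is the identity and $\sigma_{1,2,3}$ are the Pauli matrices. The eigenvalues of $A$ are
$\pm\theta$ with $\theta=(\beta_1^2+\beta_2^2-\Gamma^2)^{1/2}$, so the power of every solution is
periodic. Equation (\ref{ph}) becomes
\be
\alpha_3=0,\qquad \Gamma\alpha_0=\beta_1\alpha_2-\beta_2\alpha_1 .
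\label{surface}
\ee
On this surface the model is solvable\cite{pkg}. At every point off it, generic solutions have unbounded
kinetic energy. The ${\cal PT}$-symmetric Manakov system corresponds to $M=\sigma_0$ and $\beta_2=0$, and
it violates Eq.~(\ref{surface}). {\em The conjecture of Ref.~\cite{pzk} is therefore false for the
focusing system, at every non-zero loss-gain strength in the unbroken phase.} Moreover, each soliton on
the branch $e_1=\theta$ with $\kappa^2<2\theta$ is driven to arbitrarily large velocity by arbitrarily
small perturbations in $H^1$, although its linearization (\ref{lin}) has no exponentially growing mode.
These perturbations are long and finely tuned, so there is no conflict with the simulations of
Ref.~\cite{pzk}, which used Gaussian data on a finite interval.

The main result also applies to the non-autonomous solvable models of Ref.~\cite{pkg}. These have
$M(t)=U^{\dagger}(-t)G_0U(-t)$, so that $G=G_0$ is constant in Eq.~(\ref{phi}). Assume that $G_0>0$, that
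$A$ is diagonalizable with real spectrum, and that $M(t)$ is not constant. The last assumption means
that $A$ is not $G_0$-pseudo-hermitian. Let the modulation be detuned by replacing $M(t)$ with $M(\nu t)$
for a real $\nu$. The field $U(-\nu t)\Psi$ then obeys Eq.~(\ref{nlse}) with the matrices $(1-\nu)A$ and
$G_0$, and its norms are comparable to those of $\Psi$. All solutions are thus bounded for $\nu=1$,
whereas generic solutions obey Eq.~(\ref{growth}) for every $\nu\ne1$.

In summary, three properties of the focusing vector NLSE (\ref{nlse}) with BLG are equivalent for any
number of components: pseudo-hermiticity of $A$ with respect to $M$, reducibility to the Manakov system
by a transformation that preserves boundedness, and boundedness of all solutions in $H^1$. The models of
Ref.~\cite{pkg} therefore exhaust the reducible ones in this class. A real linear spectrum and bounded
power-oscillation are not sufficient, because a soliton can gain unlimited kinetic energy without gaining
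power.

Some questions remain open. Our construction needs a bright soliton, so it does not decide the
defocusing case $M<0$, and it covers indefinite $M$ only under Eq.~(\ref{pair}). The growth is
established along a sequence of times and for generic data in the sense of Baire. Since each
${\cal O}_j$ is open and dense, smooth compactly supported data already show arbitrarily large
amplification, but we do not know whether a single such datum can give an unbounded solution. The
exponent $1/6$ comes from the estimate (\ref{window}) and is not claimed to be optimal.

\end{document}
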